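\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title[Finite prediction with different memory parameters]{Baxter's inequality and partial autocorrelations for multivariate processes with different memory parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the finite predictor of a multivariate stationary process whose spectral density has matrix power singularities, and we answer a question of Inoue, Kasahara and Pourahmadi on FARIMA processes with different differencing orders. Baxter's inequality holds when all orders lie in $(0,1/2)$. When some orders vanish, it holds if and only if the short-memory and long-memory components are incoherent at frequency zero. The partial autocorrelation at lag $n$ equals $n^{-1}Bn^{-i\wt S}+O(n^{-2+\epsilon})$, where $\wt S$ is a Hermitian matrix with explicit eigenvalues. Thus the rescaled partial autocorrelations generally oscillate in $\log n$ and have no limit, and the same is true of the backward prediction errors. The proofs use flat pre-averaging weights and non-diagonal rate matrices. They also cover several singular frequencies and spectral zeros of any order.
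\end{abstract}

\maketitle

\noindent\textbf{Mathematics Subject Classification (2020)}: 60G25, 62M10, 62M20, 42C05.

\noindent\textbf{Keywords}: Baxter's inequality; Long memory; Vector FARIMA processes; Partial autocorrelation; Pre-averaging; Rate matrices

\section{Introduction}

Our goal is to describe the best linear predictor of a multivariate long-memory series from its $n$ most recent values. The guiding example is the $q$-variate FARIMA process
\begin{equation}\label{eq:farima}
X_k=(1-\mathsf L)^{-D}g(\mathsf L)\xi_k,\qquad D=\diag(d_1,\dots,d_q),\quad d_l<1/2.
\end{equation}
Here $\mathsf L$ is the lag operator, $\xi$ is a white noise with covariance $I$, and the matrix function $g$ is holomorphic and invertible near the closed unit disc. We set $\Sigma:=g(1)g(1)^*$. Let $\phi_{n,k}$ and $\phi_k$ be the finite and infinite predictor coefficients, $v_n$ and $\wt v_n$ the forward and backward prediction error covariances, and $\alpha_n$ the partial autocorrelation matrix. When all orders equal one number $d$ with $0<|d|<1/2$, Inoue, Kasahara and Pourahmadi \cite{IKP} proved that
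\begin{gather}
\sum_{k=1}^n|\phi_{n,k}-\phi_k|\le \mathrm{const}\sum_{k>n}|\phi_k|\quad\text{for all }n\qquad(\text{if }d>0),\label{eq:baxter}\\
n(v_n-v_\infty)\to d^2v_\infty,\qquad n(\wt v_n-\wt v_\infty)\to d^2\wt v_\infty,\qquad n\alpha_n\to dV,\label{eq:ikp}
\end{gather}
where $V$ is unitary. They asked for the analogues of these results when the orders differ. They left the question open, the obstacle being that $g(\mathsf L)$ and $(1-\mathsf L)^D$ no longer commute.\\

We answer each part of this question. Baxter's inequality \eqref{eq:baxter} holds whenever all $d_l$ lie in $(0,1/2)$. If zero orders are also allowed, it holds exactly when $\Sigma_{kl}=0$ for all $k,l$ with $d_k=0<d_l$. Otherwise the finite predictor does not even converge to the infinite one in $\ell^1$. The first sequence in \eqref{eq:ikp} always converges, but the other two generally do not. We show that
\begin{equation*}
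\alpha_n=n^{-1}B\,n^{-i\wt S}+O(n^{-2+\epsilon})\qquad\text{for every }\epsilon>0,
\end{equation*}
where $\wt S$ is Hermitian and $e^{2\pi\wt S}$ is similar to the commutator $\Sigma e^{2\pi iD}\Sigma^{-1}e^{-2\pi iD}$. These statements come from general theorems that require only a local description of the spectral density.\\

Inequality \eqref{eq:baxter} was introduced by \cite{Baxter} for scalar short-memory series and extended to vector series in \cite{HD,CP}. It underlies the theory of autoregressive spectral estimates \cite{Berk} and of the sieve bootstrap \cite{KPP}. For scalar long memory it was proved in \cite{IK}. The law $\alpha_n\sim d/n$ goes back to an exact formula of \cite{Hosking} and was extended to FARIMA and other scalar processes by Inoue, see \cite{Inoue}. For scalar power singularities on a smooth background, expansions also follow from the Riemann--Hilbert analysis of \cite{DIK}. Fractional Gaussian noise was treated only recently in \cite{CK}, through a sectionally holomorphic extension of its spectral density. In the vector case, \cite{IKP} combines alternating projections with the phase function, assuming that the inverse spectral density is integrable. We know of no earlier result of the type \eqref{eq:baxter} or \eqref{eq:ikp} for coupled components of different orders.\\

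We keep the phase function of \cite{IKP}, and in one step use flat weights as in the work of Szymanski and Takabatake \cite{ST} on estimating a Hurst index under moving average noise. That paper is scalar and does not consider prediction. It handles a spectral zero of arbitrary order by pre-averaging with a weight that is sufficiently flat at its endpoints. Our rescaling resembles the way it obtains non-degenerate limits, by passing to the homogeneous low-frequency form of the density and normalizing with non-diagonal rate matrices. Earlier forms of these devices are in \cite{JLMPV,HC,BF}. Here we use flat weights to transport predictors in both directions between the series and a homogeneous continuous-time model, without interference from aliased singularities. The rate matrices that make this comparison non-degenerate contain a rotation, which is the source of the oscillations.\\

Section~\ref{sec:model} sets out the model. Section~\ref{sec:pacf} gives the expansions of $v_n$, $\wt v_n$ and $\alpha_n$, Section~\ref{sec:baxter} treats Baxter's inequality, and Section~\ref{sec:two} works out the bivariate case. The proofs are in the appendices.

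\section{Notation and Statistical Model}\label{sec:model}

\subsection{Statistical Model}
Let $X$ be a centered weakly stationary process in $\mathbb C^q$ with
$\mathbb E[X_kX_0^*]=\int_{-\pi}^{\pi}e^{-ik\theta}w(\theta)\frac{\mathrm d\theta}{2\pi}$.
The best linear predictor of $X_0$ from $X_{-1},\dots,X_{-n}$ is $\sum_{k=1}^n\phi_{n,k}X_{-k}$, and $v_n$ is its error covariance. The error covariance for predicting $X_0$ from $X_1,\dots,X_n$ is $\wt v_n$. The partial autocorrelation is $\alpha_n:=v_{n-1}^{-1/2}\phi_{n,n}\wt v_{n-1}^{1/2}$.

\begin{assumption}\label{ass}
The density $w$ is positive definite and of class $C^4$, except at $m\ge1$ distinct frequencies $\theta_1,\dots,\theta_m$ modulo $2\pi$. There is $\gamma\in(0,1]$ such that, for each $j$ and small $\pm x>0$,
\begin{equation*}
w(\theta_j+x)=|x|^{-D_j}\big(G_j^\pm+r_j(x)\big)|x|^{-D_j^*},\qquad |\partial^kr_j(x)|\lesssim|x|^{\gamma-k}\quad(0\le k\le4).
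\end{equation*}
The matrices $G_j^\pm$ are positive definite, and the eigenvalues of $D_j$ have real part less than $1/2$.
\end{assumption}

The matrices $D_j$ need not be diagonalizable, and no lower bound is imposed on their eigenvalues. The process \eqref{eq:farima} satisfies Assumption~\ref{ass} with
\begin{equation}\label{eq:Gfarima}
m=1,\qquad\theta_1=0,\qquad\gamma=1,\qquad G^\pm=e^{\pm i\pi D/2}\Sigma e^{\mp i\pi D/2}.
\end{equation}
The assumption also covers Gegenbauer processes and non-degenerate multivariate fractional Gaussian noise.

Since $\log\det w$ is integrable, we have outer factorizations \cite[Chapter II]{Rozanov}
\begin{equation*}
w=hh^*=\wt h\wt h^*,\qquad h(\theta)=\sum_{k\ge0}c_ke^{ik\theta},\qquad\wt h(\theta)=\sum_{k\ge0}\wt c_ke^{-ik\theta},
\end{equation*}
normalized by $c:=c_0=v_\infty^{1/2}$ and $\wt c:=\wt c_0=\wt v_\infty^{1/2}$. The functions $h$ and $\wt h$ are holomorphic and invertible in the upper and lower half-plane respectively. The phase function $u:=h^{-1}\wt h$ is unitary on $\R$. The coefficients $\phi_k$ are defined by $I-\sum_{k\ge1}\phi_ke^{ik\theta}=c\,h(\theta)^{-1}$ for $\mathrm{Im}\,\theta>0$.

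\subsection{Notation}
\begin{itemize}
\item $|\cdot|$ is the Euclidean or Frobenius norm, and $\mathbf e_l$ is the $l$-th basis column. Matrix powers $z^A=e^{A\log z}$ use the principal logarithm.
\item On $[-\pi,\pi]$ and on $\R$ we use the measure $\mathrm dx/2\pi$. We write $\langle f,f'\rangle=\int ff'^*$, $\|f\|^2=\int|f|^2$ and $\wh f(t)=\int e^{-itx}f$.
\item The \emph{spectrum} of a tempered function $f$ is the support of $\wh f$. A function with compact spectrum is entire.
\item $\rho(\theta)$ is the distance from $\theta\in\mathbb C$ to $\{\theta_1,\dots,\theta_m\}+2\pi\Z$.
\item We fix an arbitrary $\eta\in(0,\gamma)$. We also fix $\beta\in(0,1/2)$ larger than the real parts of all eigenvalues of all $D_j$.
\item Constants in $\lesssim$ and $O(\cdot)$ do not depend on $n$ or on the frequency. The letter $M$ denotes a large constant that may change between occurrences. The index $j$ is dropped when one singular frequency is considered.
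\end{itemize}

\section{Prediction Errors and Partial Autocorrelations}\label{sec:pacf}

\subsection{Choice of Rate Matrices}
Near a singular frequency, $w$ is close to the homogeneous density $W(x):=|x|^{-D}G^\pm|x|^{-D^*}$, $\pm x>0$. Homogeneous matrix functions are factorized by matrix powers, as in the theory of elliptic boundary problems \cite{Eskin}. Choose invertible $C,\wt C$ and Hermitian $S,\wt S$ with
\begin{equation}\label{eq:CS}
\begin{split}
Ce^{\pm\pi S}C^*&=e^{\mp i\pi D/2}G^\pm e^{\pm i\pi D^*/2},\\
\wt Ce^{\mp\pi\wt S}\wt C^*&=e^{\pm i\pi D/2}G^\pm e^{\mp i\pi D^*/2}.
\end{split}
\end{equation}
This is always possible. For positive definite $Z_\pm$, the equations $Ce^{\pm\pi S}C^*=Z_\pm$ are solved by $e^{2\pi S}=Z_-^{-1/2}Z_+Z_-^{-1/2}$ and $C=Z_-^{1/2}e^{\pi S/2}$. If $(CV,S')$ is another solution, then $e^{2\pi S}=Ve^{2\pi S'}V^{-1}$, so $S'=V^{-1}SV$ and $V$ is unitary. We set
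\begin{equation*}
H(x):=(-ix)^{-D}C(-ix)^{iS},\qquad\wt H(x):=(ix)^{-D}\wt C(ix)^{i\wt S},\qquad U:=H^{-1}\wt H.
\end{equation*}
Then $W=HH^*=\wt H\wt H^*$ on $\R\setminus\{0\}$, and
\begin{equation}\label{eq:scale}
H(x/n)=n^DH(x)n^{-iS},\qquad\wt H(x/n)=n^D\wt H(x)n^{-i\wt S}.
\end{equation}
The matrices $n^D$, $n^{iS}$ and $n^{i\wt S}$ are our rate matrices. The unitary freedom in \eqref{eq:CS} is fixed by the next lemma, proved in Appendix~\ref{app:factor}.

\begin{lemma}\label{lem:factor}
There are $\delta>0$ and solutions of \eqref{eq:CS} such that $\mu_j(\zeta):=H_j(\zeta)^{-1}h(\theta_j+\zeta)$ satisfies
\begin{equation*}
\big|\partial^k(\mu_j^{\pm1}-I)(\zeta)\big|\lesssim|\zeta|^{\eta-k},\qquad k=0,1,2,\quad\mathrm{Im}\,\zeta\ge0,\quad0<|\zeta|\le3\delta.
\end{equation*}
Away from the singular frequencies, $h^{\pm1}$ are $C^2$ up to the real axis. The same holds for $\wt h$ and $\wt H_j$ in the lower half-plane.
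\end{lemma}

We always use these solutions, and we take $\delta$ so small that the intervals $[\theta_j-3\delta,\theta_j+3\delta]$ are disjoint modulo $2\pi$.

\subsection{Asymptotic Expansions}
The limiting constants come from a prediction problem for $W$ on a time interval of length one. Let $p$ and $\wt p$ be the matrix functions with spectrum in $[0,1]$ that minimize the $L^2(\R)$ norms of
\begin{equation*}
E:=I-pH\qquad\text{and}\qquad\wt E:=e^{ix}U^*-\wt pH.
\end{equation*}
We check in Appendix~\ref{app:main} that they exist and that $\wh U$ is continuous near $1$. We define
\begin{equation*}
\Gamma:=\langle E,E\rangle,\qquad\wt\Gamma:=\langle\wt E,\wt E\rangle,\qquad B:=\langle E,\wt E\rangle-\wh U(1).
\end{equation*}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every $\eta<\gamma$,
\begin{align*}
\alpha_n&=\frac1n\sum_{j=1}^me^{-in\theta_j}\,n^{iS_j}B_j\,n^{-i\wt S_j}+O(n^{-1-\eta}),\\
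c^{-1}v_nc^{-1}&=I+\frac1n\sum_{j=1}^mn^{iS_j}\Gamma_j\,n^{-iS_j}+O(n^{-1-\eta}),\\
\wt c^{\,-1}\wt v_n\wt c^{\,-1}&=I+\frac1n\sum_{j=1}^mn^{i\wt S_j}\wt\Gamma_j\,n^{-i\wt S_j}+O(n^{-1-\eta}).
\end{align*}
\end{theorem}

The next result replaces the scalar relation between $\lim n\alpha_n$ and $d$.

\begin{theorem}\label{thm:id}
At each singular frequency,
\begin{equation}\label{eq:gamma}
\Gamma=\int_1^\infty t^{iS}BB^*t^{-iS}\,\frac{\mathrm dt}{t^2},\qquad
\wt\Gamma=\int_1^\infty t^{i\wt S}B^*B\,t^{-i\wt S}\,\frac{\mathrm dt}{t^2},
\end{equation}
and
\begin{equation}\label{eq:spec}
\det(\lambda-\mathcal R)=\det(\lambda-D)\det(\lambda+D^*),\qquad\text{where }\
\mathcal R:=\begin{pmatrix}iS&B\\B^*&i\wt S\end{pmatrix}.
\end{equation}
If $q=m=1$, $\theta_1=0$, $w$ is even and $D=d$ is real, then $S=\wt S=0$ and $B=d$.
\end{theorem}

These theorems are proved in Appendices~\ref{app:main} and~\ref{app:id}. The last assertion gives $\alpha_n=d/n+O(n^{-1-\eta})$ for all $d<1/2$, without any holomorphic extension of $w$. It applies to fractional Gaussian noise, and to the noisy increments of \cite{ST} at a fixed sampling step.

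\subsection{FARIMA Processes}
For \eqref{eq:farima}, we may multiply $g$ on the right by a unitary matrix so that $g(0)=c$. Then $h(\theta)=(1-e^{i\theta})^{-D}g(e^{i\theta})$, $C=g(1)$ and $S=0$. By \eqref{eq:Gfarima} and \eqref{eq:CS},
\begin{equation}\label{eq:Stilde}
\wt Ce^{\mp\pi\wt S}\wt C^*=e^{\pm i\pi D}\Sigma e^{\mp i\pi D},
\end{equation}
so $e^{2\pi\wt S}$ is similar to $\Sigma e^{2\pi iD}\Sigma^{-1}e^{-2\pi iD}$.

\begin{corollary}\label{cor:farima}
For the process \eqref{eq:farima} and every $\epsilon>0$, up to errors $O(n^{-1+\epsilon})$,
\begin{equation*}
n\alpha_n=Bn^{-i\wt S},\qquad n(v_n-v_\infty)=cBB^*c,\qquad n(\wt v_n-\wt v_\infty)=\wt c\,n^{i\wt S}\wt\Gamma n^{-i\wt S}\wt c.
\end{equation*}
Moreover, $\det(\lambda^2-i\lambda\wt S-B^*B)=\prod_l(\lambda^2-d_l^2)$, and the following are equivalent:
\begin{enumerate}
\item $n\alpha_n$ converges;
\item $n(\wt v_n-\wt v_\infty)$ converges;
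\item $\Sigma_{kl}=0$ whenever $d_k-d_l\notin\Z$.
\end{enumerate}
\end{corollary}

\begin{remark}\rm
For a common order $d$ we get $\wt S=0$ and $B^*B=d^2I$, which is \eqref{eq:ikp}. In that case the remainders of \cite{IKP} are smaller than ours by the factor $n^{\epsilon}$. In general we have no closed form for the whole matrix $B$, but its singular values are explicit when $q=2$.
\end{remark}

\section{Baxter's Inequality}\label{sec:baxter}

We first consider processes with long memory in every direction.

\begin{theorem}\label{thm:baxter}
Suppose that Assumption~\ref{ass} holds and that all eigenvalues of all $D_j$ have positive real part. Then
\begin{equation*}
\sum_{k=1}^n|\phi_{n,k}-\phi_k|\ \lesssim\ \max_j|n^{-D_j}|\ \lesssim\ \sum_{k>n}|\phi_k|,\qquad n\ge1.
\end{equation*}
In particular, \eqref{eq:baxter} holds for \eqref{eq:farima} whenever $d_1,\dots,d_q\in(0,1/2)$.
\end{theorem}

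If some $d_l$ in \eqref{eq:farima} is negative, then $h^{-1}$ is unbounded and the right-hand side of \eqref{eq:baxter} is infinite. If all $d_l$ vanish, \eqref{eq:baxter} is the short-memory result of \cite{HD,CP}. The next theorem covers every remaining case.

\begin{theorem}\label{thm:dich}
Consider \eqref{eq:farima} with $d_1,\dots,d_q\in[0,1/2)$, not all zero. Then \eqref{eq:baxter} holds if and only if
\begin{equation}\label{eq:block}
\Sigma_{kl}=0\qquad\text{whenever }d_k=0<d_l.
\end{equation}
If \eqref{eq:block} fails, then $\liminf_n\sum_{k\le n}|\phi_{n,k}-\phi_k|>0$, although $\sum_k|\phi_k|<\infty$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:baxter}.

\section{The Bivariate Case}\label{sec:two}

Take $q=2$ in \eqref{eq:farima} and let $\varrho:=|\Sigma_{12}|/\sqrt{\Sigma_{11}\Sigma_{22}}$. The commutator $\Sigma e^{2\pi iD}\Sigma^{-1}e^{-2\pi iD}$ has determinant $1$ and trace $2+4\varrho^2\sin^2(\pi(d_1-d_2))/(1-\varrho^2)$. Hence $\wt S$ has eigenvalues $\pm\sigma$, where
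\begin{equation*}
\sinh(\pi\sigma)=\frac{\varrho\,|\sin\pi(d_1-d_2)|}{\sqrt{1-\varrho^2}}.
\end{equation*}
By \eqref{eq:spec}, $|\det B|=|d_1d_2|$ and $\Tr B^*B=d_1^2+d_2^2+\sigma^2$. The singular values of $n\alpha_n$ therefore converge to
\begin{equation*}
\frac12\Big(\sqrt{(|d_1|+|d_2|)^2+\sigma^2}\pm\sqrt{(|d_1|-|d_2|)^2+\sigma^2}\Big).
\end{equation*}
For $(d_1,d_2)=(0.4,0.1)$ and $\varrho=0.8$, we find $\sigma\approx0.298$, and the limits are about $0.502$ and $0.080$. They differ visibly from the memory parameters. The rotation itself is slow, with period $2\pi/\sigma\approx21$ in $\log n$.

The simplest failure of \eqref{eq:baxter} occurs for constant $g$, $d_2=0<d_1$ and $\varrho>0$. The second component is then a white noise, and the infinite predictor does not use it. The finite predictor gives weights of order $1/n$ to a positive fraction of its $n$ values, because they help to estimate the effect of the unobserved past on the first component.

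\appendix

\section{Analysis of the spectral factors}\label{app:factor}

We prove Lemma~\ref{lem:factor} for $h$. The statement for $\wt h$ follows by considering $w(-\theta)$.

Set $\varpi(\theta):=\prod_j(1-e^{i(\theta-\theta_j)})$. Since $h$ is outer, the entries of $\varpi^Mh^{\pm1}$ belong to the Smirnov class. Their boundary values are bounded for large $M$, because $|h^{\pm1}|^2=\Tr\,w^{\pm1}$ on $\R$. By Smirnov's maximum principle,
\begin{equation}\label{eq:poly}
|h(\theta)^{\pm1}|\lesssim\rho(\theta)^{-M},\qquad0\le\mathrm{Im}\,\theta\le1.
\end{equation}

Take any solution of \eqref{eq:CS} and write $H^{-1}w(\theta_j+\cdot)(H^*)^{-1}=I+r$. The function $H(x)^{-1}|x|^{-D}=(-ix)^{-iS}C^{-1}e^{\mp i\pi D/2}$ is bounded, as are its images under all powers of $x\partial_x$. Hence $|\partial^kr(x)|\lesssim|x|^{\gamma-k}$ for $k\le4$.

The Sobolev space $W^{\eta+1/2,2}(\R)$ is a Banach algebra embedded in $C^\eta$. Dilations act on it by automorphisms, with generator $x\partial_x$. They commute with the Riesz projections $\mathsf P_\pm$ onto positive and negative spectrum. The domain $\mathcal A$ of $(x\partial_x)^2$ is therefore a Banach algebra on which $\mathsf P_\pm$ are bounded. Let $\vartheta\in C_c^\infty(\R)$ be real and equal to $1$ near $0$, and set $r_t(x):=\vartheta(x)r(tx)$. In a smooth dyadic decomposition of $r_t$, the piece supported on $|x|\asymp2^{-l}$ has $\mathcal A$-norm $O(t^\gamma2^{-l(\gamma-\eta)})$. Thus $\|r_t\|_{\mathcal A}=O(t^\gamma)$.

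For small $t$, a Neumann series solves $a=I-\mathsf P_+(ar_t)$. Then $I+r_t=k_+k_-$ with $k_+:=a^{-1}$ and $k_-:=I+\mathsf P_-(ar_t)$. The factors $k_\pm$ and their inverses lie in $I+\mathsf P_\pm\mathcal A$. Since $r_t$ is Hermitian, $(k_-^*)^{-1}k_+=k_+^*k_-^{-1}$ belongs to both sets, so $k_-=k_+^*$.

Put $k(\zeta):=k_+(\zeta/t)$. For $l\le2$, the functions $(\zeta\partial_\zeta)^lk^{\pm1}$ are Poisson extensions of $C^\eta$ functions, so they are $\eta$-H\"older on the closed upper half-plane. For $l=1,2$ they vanish at $0$, since otherwise $(\zeta\partial_\zeta)^{l-1}k^{\pm1}$ would diverge logarithmically. Also, $k(0)$ is unitary.

The function $V:=k^{-1}H^{-1}h(\theta_j+\cdot)$ is holomorphic in a small upper half-disc and has unitary boundary values on the diameter. By \eqref{eq:poly}, $|V^{\pm1}(\zeta)|\lesssim|\zeta|^{-M}$. The reflection $V(\zeta):=(V(\bar\zeta)^*)^{-1}$ extends it holomorphically to the punctured disc, with at most a pole at $0$. There is no pole, because $V$ is bounded on the real axis. Thus $\mu=kV$ satisfies the required estimates with the unitary matrix $\mu(0)^{\pm1}$ in place of $I$. Replacing $(C,S)$ by $(C\mu(0),\mu(0)^*S\mu(0))$ gives $\mu(0)=I$.

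At a regular frequency $\theta_0$, the same argument applies with the constant $H=w(\theta_0)^{1/2}$ and the algebra $W^{3,2}(\R)\subset C^2$. This completes the proof. \qed

Since $u(\theta_j+\cdot)=\mu^{-1}U\wt\mu$, the lemma and \eqref{eq:scale} also give
\begin{equation}\label{eq:u}
|u'|\lesssim\rho^{-1},\qquad u(\theta_j+x/n)=n^{iS}U(x)n^{-i\wt S}+O(|x/n|^\eta)\quad(|x|\le\delta n).
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Notation and structure of the proof}
All Hilbert spaces consist of row vector functions, and operators act on matrices row by row. We take $n$ large. For $\kappa\ge0$ we write $\|f\|_\kappa:=\|(1+n\rho)^\kappa f\|$ on the circle and $\|f\|_\kappa:=\|(1+n|x|)^\kappa f\|$ on the line.

Let $\mathcal P_n$ be the space of row trigonometric polynomials with spectrum in $[0,n]$, and $\Pi_n$ the orthogonal projection onto $\mathcal P_nh$. Let $\mathcal H_t$ be the space of functions $bH\in L^2(\R)$ where $b$ has spectrum in $[0,t]$. By \eqref{eq:scale}, the unitary operator $\mathcal U_sy:=s^{1/2}y(s\,\cdot)s^{-iS}$ maps $\mathcal H_t$ onto $\mathcal H_{st}$.

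\begin{lemma}\label{lem:space}
The space $\mathcal H_t$ is closed, and $|b(x)|\le\mathrm{const}(t)(1+|x|)\|bH\|$ for $bH\in\mathcal H_t$. If $b$ has spectrum in $[0,t]$, then $bH$ has spectrum in $[0,\infty)$ and $b\wt H$ has spectrum in $(-\infty,t]$.
\end{lemma}

We write $\Lambda_t$ for the orthogonal projection onto $\mathcal H_t$.

We next taper the infinite predictors. For $\vartheta\in C_c^\infty(\R)$, let $K_\vartheta$ be the Schwartz function with $\int K_\vartheta(y)e^{it(y+i)}\dd y=\vartheta(t)$. Fix $\tau\in C_c^\infty(-1/3,1/3)$ equal to $1$ near $0$, and put $K:=K_\tau$. Then
\begin{equation}\label{eq:moments}
\int K(y)\dd y=1,\qquad\int(y+i)K(y)\dd y=0.
\end{equation}
The trigonometric polynomials
\begin{equation*}
A_n(\theta):=\int K(y)\,h\Big(\theta+\frac{y+i}n\Big)^{-1}\dd y,\qquad
\wt A_n(\theta):=\int K(y)\,\wt h\Big(\theta-\frac{y+i}n\Big)^{-1}\dd y
\end{equation*}
have spectrum in $[0,n/3]$ and $[-n/3,0]$. Define $A$ and $\wt A$ by the same formulas with $H$, $\wt H$ and $n=1$. Their spectra lie in $[0,1/3]$ and $[-1/3,0]$. We set
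\begin{align*}
\psi_n&:=I-A_nh,&\wt\psi_n&:=e^{in\theta}(I-\wt A_n\wt h)u^*=e^{in\theta}(u^*-\wt A_nh),\\
\Psi&:=I-AH,&\wt\Psi&:=e^{ix}(I-\wt A\wt H)U^*=e^{ix}(U^*-\wt AH).
\end{align*}

\begin{lemma}\label{lem:taper}
Let $\omega(x):=\min(|x|^{-\beta},|x|^{-2})$. Then $|\Psi|+|\wt\Psi|\lesssim\omega$, and $x\Psi'$ and $x\wt\Psi'$ belong to $L^2(\R)$. For $|x|\le\delta n$,
\begin{align*}
|\psi_n(\theta_j+x/n)-n^{iS}\Psi(x)n^{-iS}|&\lesssim n^{-\eta}(1+|x|)^\eta\omega(x),\\
|\wt\psi_n(\theta_j+x/n)-e^{in\theta_j}n^{i\wt S}\wt\Psi(x)n^{-iS}|&\lesssim n^{-\eta}(1+|x|)^\eta\omega(x).
\end{align*}
Where $\rho\ge\delta$, we have $|\psi_n|+|\wt\psi_n|\lesssim n^{-2}$. In particular, $\|\psi_n\|_\kappa+\|\wt\psi_n\|_\kappa\lesssim n^{-1/2}$ for $\kappa\le1$.
\end{lemma}

It follows that the minimizers of Section~\ref{sec:pacf} exist, with $E=(1-\Lambda_1)\Psi$ and $\wt E=(1-\Lambda_1)\wt\Psi$. Moreover, $\Psi U$ is integrable and $U-\Psi U=A\wt H$ has spectrum in $(-\infty,1/3]$. Hence $\wh U=\wh{\Psi U}$ is continuous near $1$.

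The following bound keeps prediction errors concentrated near the singular frequencies.

\begin{proposition}\label{prop:weight}
For $0\le\kappa<1/2$ we have $\|\Pi_nf\|_\kappa\lesssim\|f\|_\kappa$, and $\|\Lambda_tf\|_\kappa\lesssim\|f\|_\kappa$ for $n/2\le t\le2n$.
\end{proposition}

We compare the two projections by pre-averaging. For a large integer $L$, put $N:=mL$ and
\begin{equation*}
\chi_j(x):=\Big(\frac{\varpi(\theta_j+x)}{\varpi'(\theta_j)\,x}\Big)^L.
\end{equation*}
This is the transfer function of a spline weight on $[0,N]$ that vanishes at both endpoints together with its first $L-2$ derivatives. It equals $1$ at $0$ and vanishes to order $L$ at every other singular point of $w(\theta_j+\cdot)$. For $y$ on the circle and $\mathbf y=(y_1,\dots,y_m)$ on the line, we define
\begin{align*}
(J\mathbf y)(\theta)&:=\sum_{j=1}^m\sum_{l\in\Z}(\chi_jy_jH_j^{-1})(\theta-\theta_j+2\pi l)\,h(\theta),\\
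(J'y)_j(x)&:=\chi_j(x)\,(yh^{-1})(\theta_j+x)\,H_j(x).
\end{align*}
On $m$-tuples, $\Lambda_t$ acts on the $j$-th component through the model $H_j$.

\begin{proposition}\label{prop:compare}
Let $z,\wt z$ be row vectors of norm at most $1$. Put $f:=z\psi_n+\wt z\wt\psi_n$ and $\mathbf f:=(f_1,\dots,f_m)$, where
\begin{equation*}
f_j(x):=\big(z\,n^{iS_j}\Psi_j(nx)+e^{in\theta_j}\,\wt z\,n^{i\wt S_j}\wt\Psi_j(nx)\big)n^{-iS_j}.
\end{equation*}
Then each of the following quantities is $O(n^{-1-\eta})$:
\begin{equation*}
\|f\|^2-\|\mathbf f\|^2,\qquad\|\Pi_nf\|^2-\|\Lambda_n\mathbf f\|^2,\qquad\|J'f-\mathbf f\|^2,\qquad\|J'\Pi_nf-\Lambda_n\mathbf f\|^2.
\end{equation*}
\end{proposition}

These four statements are proved in Appendix~\ref{app:tools}.

\subsection{Conclusion of the proof}
Define matrices $P_n,Q_n$ with rows in $\mathcal P_n$ by $P_nh=\Pi_nI$ and $Q_nh=\Pi_n(e^{in\theta}u^*)$. The residuals are
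\begin{equation*}
\eps_n:=I-P_nh=(1-\Pi_n)\psi_n,\qquad\wt\eps_n:=e^{in\theta}u^*-Q_nh=(1-\Pi_n)\wt\psi_n.
\end{equation*}
Put $R_n:=\langle\eps_n,\eps_n\rangle$, $\wt R_n:=\langle\wt\eps_n,\wt\eps_n\rangle$ and $a_n:=-\langle P_nh,Q_nh\rangle$.

The correspondence $X_{-k}\mapsto e^{ik\theta}h$ preserves Gram matrices. With $\Phi_n:=I-\sum_{k=1}^n\phi_{n,k}e^{ik\theta}$, we have for $0\le k\le n$
\begin{equation*}
\langle\Phi_nh,e^{ik\theta}h\rangle=v_n\mathbf 1_{k=0},\qquad\langle I,e^{ik\theta}h\rangle=c\,\mathbf 1_{k=0}.
\end{equation*}
These relations and their time-reversed versions give
\begin{equation}\label{eq:dict}
P_n=cv_n^{-1}\Phi_n,\qquad I-R_n=cv_n^{-1}c,\qquad I-\wt R_n=\wt c\,\wt v_n^{-1}\wt c.
\end{equation}
Furthermore, $-a_n=\langle P_nh,e^{in\theta}u^*\rangle=\wh{P_n\wt h}(n)$, so $a_n=cv_n^{-1}\phi_{n,n}\wt c$. Splitting $\wh u(n)=\langle I,e^{in\theta}u^*\rangle$ along $\Pi_n$ and $1-\Pi_n$ gives
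\begin{equation*}
a_n=\langle\eps_n,\wt\eps_n\rangle-\wh u(n).
\end{equation*}

By Proposition~\ref{prop:compare} and polarization, up to errors $O(n^{-1-\eta})$,
\begin{gather*}
R_n=\frac1n\sum_jn^{iS_j}\Gamma_jn^{-iS_j},\qquad\wt R_n=\frac1n\sum_jn^{i\wt S_j}\wt\Gamma_jn^{-i\wt S_j},\\
\langle\eps_n,\wt\eps_n\rangle=\frac1n\sum_je^{-in\theta_j}n^{iS_j}\langle E_j,\wt E_j\rangle n^{-i\wt S_j}.
\end{gather*}
With \eqref{eq:dict}, this proves the expansions of $v_n$ and $\wt v_n$.

Since $u-\psi_nu=A_n\wt h$ has spectrum in $(-\infty,n/3]$, we have $\wh u(n)=\wh{\psi_nu}(n)$. The function $(1+|x|)^\eta\omega$ is integrable, so Lemma~\ref{lem:taper} and \eqref{eq:u} give
\begin{equation*}
\wh u(n)=\frac1n\sum_je^{-in\theta_j}n^{iS_j}\wh U_j(1)n^{-i\wt S_j}+O(n^{-1-\eta}).
\end{equation*}
Thus $a_n$ has the expansion claimed for $\alpha_n$. Finally, $v_n=c^2+O(1/n)$ and $\wt v_n=\wt c^{\,2}+O(1/n)$ imply $\alpha_n=a_n+O(n^{-2})$. \qed

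\section{Proof of the results of Appendix~\ref{app:main}}\label{app:tools}

\subsection{Proof of Lemma~\ref{lem:space}}
For a large integer $k$ we have $|x|^k|H^{-1}|\lesssim(1+|x|)^{k+1}$. Hence $\|(1+|x|)^{-k-1}x^kb\|\lesssim\|bH\|$. The function $x^kb$ has spectrum in $[0,t]$, so it equals its convolution with a fixed Schwartz function. Each of its derivatives is therefore bounded by a multiple of $(1+|x|)^{k+1}\|bH\|$. Dividing by $x^k$, with Taylor's formula near $0$, gives the bound on $b$.

If $(b_lH)_l$ is a Cauchy sequence in $\mathcal H_t$, then $b_l$ converges pointwise and as a tempered distribution. The limit has spectrum in $[0,t]$, so $\mathcal H_t$ is closed.

By the Paley--Wiener--Schwartz theorem, $bH$ and $e^{-itx}b\wt H$ are holomorphic in the upper and lower half-plane respectively. They have polynomial growth at infinity and are $O(|\zeta|^{-\beta})$ at $0$. This gives the assertions on the spectra. \qed

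\subsection{Proof of Lemma~\ref{lem:taper}}
Put $h_n(\zeta):=n^{-D}h(\theta_j+\zeta/n)n^{iS}$. By \eqref{eq:scale} and Lemma~\ref{lem:factor}, for $|\zeta|\le3\delta n$,
\begin{equation}\label{eq:hn}
h_n=H\mu_n,\qquad|\partial^k(\mu_n^{\pm1}-I)(\zeta)|\lesssim n^{-\eta}|\zeta|^{\eta-k}\quad(k\le2).
\end{equation}
The explicit form of $H$ gives, for every $k$,
\begin{equation}\label{eq:ratio}
\big|\partial_\zeta^k\big(H(\zeta)^{-1}H(x)\big)\big|\lesssim|\zeta|^{-k}\big(|\zeta/x|^\beta+|x/\zeta|^M\big).
\end{equation}
Fix $|x|\le\delta n$ and let $F(\zeta):=h_n(\zeta)^{-1}h_n(x)-H(\zeta)^{-1}H(x)$. Then $F(x)=0$ and
\begin{equation*}
\Psi(x)-n^{-iS}\psi_n(\theta_j+x/n)n^{iS}=\int K(y)F(x+y+i)\dd y.
\end{equation*}
By \eqref{eq:poly} and the rapid decay of $K$, the range $|y|>\delta n$ contributes $O(n^{-3}|x|^{-\beta})$. Consider now $|y|\le\delta n$.

If $|x|\le4$, then \eqref{eq:hn} and \eqref{eq:ratio} give $|F(x+y+i)|\lesssim n^{-\eta}|x|^{-\beta}(1+|y|)^M$, which suffices. If $|x|>4$, then
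\begin{equation*}
|F(x+y+i)-(y+i)F'(x)|\lesssim n^{-\eta}|x|^{\eta-2}(1+|y|)^M.
\end{equation*}
For $|y+i|\le|x|/2$ this is Taylor's formula, because $|F''|\lesssim n^{-\eta}|x|^{\eta-2}$ on the segment. Otherwise $|x|\lesssim1+|y|$, and we bound the two terms separately. By \eqref{eq:moments}, the linear term integrates to zero up to a negligible tail. This proves the estimate for $\psi_n$ near $\theta_j$.

The same argument applied to $H(x+y+i)^{-1}H(x)-I$, and to its image under $x\partial_x$, gives $|\Psi|+|x\Psi'|\lesssim\omega$. Where $\rho\ge\delta$, the bound $|\psi_n|\lesssim n^{-2}$ follows from \eqref{eq:poly}, \eqref{eq:moments} and the $C^2$ regularity of $h^{-1}$.

By time reversal, the corresponding bounds hold for $I-\wt A_n\wt h$ and $I-\wt A\wt H$. The assertions on $\wt\psi_n$ and $\wt\Psi$ follow from these, from \eqref{eq:u}, and from $|U'|\lesssim1/|x|$ and $x\omega\in L^2$. \qed

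For later use, we note that \eqref{eq:poly}, \eqref{eq:hn} and dominated convergence give
\begin{equation}\label{eq:weak}
\int K_\vartheta(y)h_n(y+i)^{-1}\dd y\longrightarrow T_\vartheta:=\int K_\vartheta(y)H(y+i)^{-1}\dd y,\qquad\vartheta\in C_c^\infty(\R).
\end{equation}

\subsection{Proof of Proposition~\ref{prop:weight}}
Put $y:=\Pi_nf$ and $r:=f-y$. The rows of $e^{ik\theta}A_nh$ for $0\le k\le2n/3$, and those of $e^{ik\theta}\wt A_nh$ for $n/3\le k\le n$, are orthogonal to $r$. This means that
\begin{equation}\label{eq:orth}
\wh r(k)=\wh{r\psi_n^*}(k)\quad(0\le k\le\tfrac{2n}3),\qquad
\wh{ru}(k)=\wh{r\wt\psi_n^*}(k-n)\quad(\tfrac n3\le k\le n).
\end{equation}
Also, $y$ has spectrum in $[0,\infty)$ and $yu$ has spectrum in $(-\infty,n]$.

Let $\vartheta$ be smooth, equal to $1$ on $(-\infty,1/3]$ and to $0$ on $[2/3,\infty)$. Let $\mathsf T$, $\mathsf T_1$ and $\mathsf T_2$ be the Fourier multipliers with symbols $\vartheta(k/n)$, $\vartheta(k/n)\mathbf 1_{k\ge0}$ and $(1-\vartheta(k/n))\mathbf 1_{k\le n}$. Then
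\begin{equation}\label{eq:param}
y=\mathsf Ty+\big[(1-\mathsf T)(yu)\big]u^*+\big[\mathsf T(yu)-(\mathsf Ty)u\big]u^*,
\end{equation}
and \eqref{eq:orth} gives
\begin{equation*}
\mathsf Ty=\mathsf T_1(f-r\psi_n^*),\qquad(1-\mathsf T)(yu)=\mathsf T_2(fu-e^{in\theta}r\wt\psi_n^*).
\end{equation*}

The weight $\rho^{2\kappa}$ satisfies Muckenhoupt's condition, so the Riesz projection is bounded on $L^2(\rho^{2\kappa})$ \cite{HMW}. It is also bounded on $L^2$, hence for $\|\cdot\|_\kappa$ uniformly in $n$. The same follows for $\mathsf T_1$ and $\mathsf T_2$, whose symbols have uniformly bounded variation. This controls $\mathsf T_1f$ and $\mathsf T_2(fu)$.

Both symbols are supported in $[0,n]$. We may therefore first convolve with a de la Vall\'ee Poussin kernel $V_n$ such that $\wh V_n=1$ on $[0,n]$ and $|V_n(\theta)|\lesssim n(1+n|\theta|)^{-2}$. Since $1+n\rho(\theta)\le(1+n\rho(\theta'))(1+n|\theta-\theta'|)$, Young's inequality and Lemma~\ref{lem:taper} give
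\begin{equation*}
\|V_n*(r\psi_n^*)\|_\kappa\lesssim n^{1/2}\big\|(1+n\rho)^\kappa r\psi_n^*\big\|_{L^1}\le n^{1/2}\|r\|\,\|\psi_n\|_\kappa\lesssim\|f\|.
\end{equation*}
The term with $\wt\psi_n$ is bounded in the same way.

The commutator in \eqref{eq:param} has $L^2$ norm $O(\|y\|)$. At a regular frequency $\theta$, it equals
\begin{equation*}
\int_{-\pi}^{\pi}y(\theta-x)\big(u(\theta-x)-u(\theta)\big)\frac{s_n(x)}{1-e^{ix}}\frac{\mathrm dx}{2\pi},\qquad
s_n(x):=\sum_k\big(\vartheta(\tfrac kn)-\vartheta(\tfrac{k-1}n)\big)e^{ikx}.
\end{equation*}
Summation by parts gives $|s_n(x)|\lesssim(1+n|x|)^{-2}$. Since $u$ is bounded and $|u'|\lesssim1/\rho$, we have $|u(\theta-x)-u(\theta)|\lesssim|x|/\rho(\theta)$. By Young's inequality, $n\rho$ times the commutator also has norm $O(\|y\|)$. This proves the bound for $\Pi_n$.

For $\Lambda_1$, we repeat the proof on $\R$ with $n=1$, $\rho=|x|$, and $\Psi,\wt\Psi,U$ in place of $\psi_n,\wt\psi_n,u$. The identities \eqref{eq:orth} now come from testing against $\varphi AH$ and $\varphi\wt AH$, where $\wh\varphi$ belongs to $C_c^\infty(0,2/3)$ and $C_c^\infty(1/3,1)$ respectively. Lemma~\ref{lem:space} provides the conditions on the spectra. The factor $s_n(x)/(1-e^{ix})$ becomes a Schwartz function divided by $x$. Conjugating by $\mathcal U_t$ gives the bound for $\Lambda_t$. \qed

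\subsection{Proof of Proposition~\ref{prop:compare}}
If $y_j=b_jH_j\in\mathcal H_{n-N}$, then $\chi_jb_j$ is integrable by Lemma~\ref{lem:space} and has spectrum in $[0,n]$. Its periodization therefore belongs to $\mathcal P_n$. Thus $J$ maps the range of $\Lambda_{n-N}$ into that of $\Pi_n$. Likewise, $J'$ maps the range of $\Pi_n$ into that of $\Lambda_{n+N}$, once we know that it is bounded.

Consider the matrices $\chi_jH_j^{-1}h(\theta_j+\cdot)$ and $\chi_jh(\theta_j+\cdot)^{-1}H_j$. By Lemma~\ref{lem:factor}, both equal $I+O(|x|^\eta)$ for $|x|\le\delta$. For $|x|>\delta$ we have $|\chi_j(x)|\lesssim(\rho(\theta_j+x)/|x|)^L$. By \eqref{eq:poly}, both matrices are then $O(\rho(\theta_j+x)/|x|)$, provided $L$ is large enough. This is where the flatness of the weight is used.

For fixed $\theta$, view the values of $y_j$ at the points $x_{jl}:=\theta-\theta_j+2\pi l$ as one vector in $\ell^2$. We have $|x_{jl}|\ge\rho(\theta)$ for all $j,l$, and at most one point satisfies $|x_{jl}|\le\delta$. Let $\iota_\theta$ select that coordinate, with $\iota_\theta=0$ if there is none. By the previous paragraph, $J$ and $J'$ act at $\theta$ as $\iota_\theta+O(\rho(\theta)^\eta)$ and $\iota_\theta^*+O(\rho(\theta)^\eta)$ in operator norm. Hence they are bounded, and with $\kappa:=\eta/2$,
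\begin{equation}\label{eq:iso}
\begin{split}
|\langle J\mathbf y,J\mathbf y'\rangle-\langle\mathbf y,\mathbf y'\rangle|&\lesssim n^{-\eta}\|\mathbf y\|_\kappa\|\mathbf y'\|_\kappa,\\
|\langle J\mathbf y,y\rangle-\langle\mathbf y,J'y\rangle|&\lesssim n^{-\eta}\|\mathbf y\|_\kappa\|y\|_\kappa,\\
\big|\|J'y\|^2-\|y\|^2\big|&\lesssim n^{-\eta}\|y\|_\kappa^2.
\end{split}
\end{equation}
Together with Lemma~\ref{lem:taper}, the same description of $J$ gives
\begin{equation}\label{eq:target}
\|f\|_\eta+\|\mathbf f\|_\eta\lesssim n^{-1/2},\qquad\|f-J\mathbf f\|\lesssim n^{-1/2-\eta}.
\end{equation}
The first and third assertions follow by expanding the squares.

Now let $\mathbf y:=\Lambda_{n-N}\mathbf f$ and $y:=\Pi_nf$. Since $\kappa<1/2$, Proposition~\ref{prop:weight} gives $\|\mathbf y\|_\kappa+\|y\|_\kappa\lesssim n^{-1/2}$. From the mapping properties of $J$ and $J'$, \eqref{eq:iso} and \eqref{eq:target}, we get
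\begin{align*}
\|y\|^2-\|y-J\mathbf y\|^2&=2\,\mathrm{Re}\langle f,J\mathbf y\rangle-\|J\mathbf y\|^2=\|\mathbf y\|^2+O(n^{-1-\eta}),\\
\|\Lambda_{n+N}\mathbf f\|^2-\|\Lambda_{n+N}\mathbf f-J'y\|^2&=2\,\mathrm{Re}\langle\mathbf f,J'y\rangle-\|J'y\|^2=\|y\|^2+O(n^{-1-\eta}).
\end{align*}

It remains to remove the shift by $N$. For $s=n/(n\pm N)$ we have $\|\Lambda_{n\pm N}f_j\|=\|\Lambda_n\mathcal U_sf_j\|$ and
\begin{equation*}
\|\mathcal U_sf_j-f_j\|\lesssim|s-1|\big(\|f_j\|+\|xf_j'\|\big)\lesssim n^{-3/2}.
\end{equation*}
The projections are nested, so
\begin{equation*}
\|\Lambda_{n\pm N}\mathbf f-\Lambda_n\mathbf f\|^2=\big|\|\Lambda_{n\pm N}\mathbf f\|^2-\|\Lambda_n\mathbf f\|^2\big|\lesssim n^{-2}.
\end{equation*}
Adding the two identities above shows that $\|y-J\mathbf y\|^2+\|\Lambda_{n+N}\mathbf f-J'y\|^2=O(n^{-1-\eta})$. The second and fourth assertions follow. \qed

\section{Proof of Theorem~\ref{thm:id} and Corollary~\ref{cor:farima}}\label{app:id}

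\subsection{Proof of Theorem~\ref{thm:id}}
Replacing $H,\wt H$ by $HV,\wt H\wt V$ with $V,\wt V$ unitary replaces $B$ by $V^*B\wt V$ and conjugates $S,\Gamma,\wt S,\wt\Gamma$. Thus \eqref{eq:gamma} and \eqref{eq:spec} depend only on $(D,G^\pm)$. Gluing $W$ to $I$ with a smooth cutoff, we may assume that $m=1$ and $\theta_1=0$.

The rows of $Q_nh$ span the orthogonal complement of $\mathcal P_{n-1}h$ in $\mathcal P_nh$. The rows of $P_nh$ span that of $e^{i\theta}\mathcal P_{n-1}h$. This gives the recursions of \cite{Whittle} in the form
\begin{equation}\label{eq:rec}
P_n-P_{n-1}=-a_n(I-\wt R_n)^{-1}Q_n,\qquad Q_n-e^{i\theta}Q_{n-1}=-a_n^*(I-R_n)^{-1}P_n.
\end{equation}
Consequently $R_n=\sum_{k>n}a_k(I-\wt R_k)^{-1}a_k^*$ and $\wt R_n=\sum_{k>n}a_k^*(I-R_k)^{-1}a_k$. Inserting the expansions of Appendix~\ref{app:main} yields \eqref{eq:gamma}.

To prove \eqref{eq:spec}, we evaluate at $\theta=0$ and set
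\begin{equation*}
Y_n:=\begin{pmatrix}n^{-iS}P_n(0)\\n^{-i\wt S}Q_n(0)\end{pmatrix}n^D.
\end{equation*}

\noindent\textit{Convergence of $Y_n$.} We have $J'\Pi_n\psi_n=\chi(P_n-A_n)H$. By Proposition~\ref{prop:compare} and \eqref{eq:scale},
\begin{equation*}
n^{-iS}\chi(x/n)(P_n-A_n)(x/n)\,n^DH(x)\longrightarrow\Lambda_1\Psi\quad\text{in }L^2(\R).
\end{equation*}
The rows of these functions lie in $\mathcal H_2$, so $n^{-iS}(P_n-A_n)(0)n^D$ converges by Lemma~\ref{lem:space}. By \eqref{eq:weak}, $n^{-iS}A_n(0)n^D$ converges too. The same argument applies to $Q_n-e^{in\theta}\wt A_n$ and $\wt A_n$. Hence $Y_n$ has a limit $Y$.

By \eqref{eq:rec}, $Y_n-Y_{n-1}=n^{-1}(YD-\mathcal RY)+o(n^{-1})$. Since $Y_n$ converges,
\begin{equation}\label{eq:RY}
\mathcal RY=YD.
\end{equation}

\noindent\textit{Injectivity of $Y$.} Suppose that $Yv=0$ with $v\ne0$. By \eqref{eq:RY}, $Yt^Dv=0$ for all $t>0$. Take a Schwartz row function $b$ with spectrum in $[0,1/2]$ and $b(0)v=1$. Then $J(n^{-1/2}\mathcal U_n(bH))=p_nh$, where $p_n\in\mathcal P_n$, $p_n(0)=b(0)n^{-D}$ and $\|p_nh\|^2\lesssim1/n$. Expand $p_n=\sum_{k=0}^nz_kQ_k$. The matrices $Q_kh$ are mutually orthogonal, with Gram matrices bounded below, so $\sum|z_k|^2\lesssim1/n$. Therefore
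\begin{equation*}
1=|p_n(0)n^Dv|^2\lesssim\frac1n\sum_{k=0}^n|Q_k(0)n^Dv|^2\lesssim n^{2\beta-1}+\frac1n\sum_{k=1}^n|Y_k-Y|^2\Big(\frac nk\Big)^{2\beta}.
\end{equation*}
The right-hand side tends to $0$ because $\beta<1/2$, which is a contradiction.

\smallskip
\noindent\textit{The remaining eigenvalues.} The sum of $p(0)^*p(0)$ over an orthonormal basis $\{ph\}$ is the same for $\mathcal P_{n-1}h$ and for $e^{i\theta}\mathcal P_{n-1}h$. It is then also the same for their complements in $\mathcal P_nh$, that is,
\begin{equation*}
P_n(0)^*(I-R_n)^{-1}P_n(0)=Q_n(0)^*(I-\wt R_n)^{-1}Q_n(0).
\end{equation*}
In the limit, $Y^*\mathcal JY=0$ with $\mathcal J:=\diag(I,-I)$. Thus $Y^*\mathcal J$ maps $\mathbb C^{2q}$ onto $\mathbb C^q$, and its kernel is the range of $Y$. Since $\mathcal J\mathcal R=-\mathcal R^*\mathcal J$, equation \eqref{eq:RY} gives $Y^*\mathcal J\mathcal R=-D^*Y^*\mathcal J$. So $\mathcal R$ acts as $D$ on the range of $Y$ and as $-D^*$ on the quotient, which proves \eqref{eq:spec}.

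In the even scalar case, $G^+=G^-$ gives $S=\wt S=0$. Also $Q_n(\theta)=e^{in\theta}P_n(-\theta)$, so the two entries of $Y$ are equal and nonzero. Then \eqref{eq:RY} gives $B=d$. \qed

\subsection{Proof of Corollary~\ref{cor:farima}}
The expansions and the determinant identity are Theorems~\ref{thm:main} and~\ref{thm:id} with $S=0$. By \eqref{eq:Stilde}, condition (3) is equivalent to $\wt S=0$, which implies (1) and (2).

A finite sum of powers $t^{i\sigma}$ with real $\sigma$ converges along the integers only if it is constant. Hence (1) implies $B\wt S=0$, and (2) implies that $\wt S$ commutes with $\wt\Gamma$. Integration by parts in \eqref{eq:gamma} gives $B^*B=\wt\Gamma-i(\wt S\wt\Gamma-\wt\Gamma\wt S)$. In both cases $\wt S$ commutes with $B^*B$. Diagonalizing them together, with eigenvalues $\sigma_l$ and $s_l^2$, we get
\begin{equation*}
\prod_l(\lambda^2-i\sigma_l\lambda-s_l^2)=\prod_l(\lambda^2-d_l^2).
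\end{equation*}
The roots of the $l$-th factor on the left are real and add up to $i\sigma_l$. Thus $\wt S=0$. \qed

\section{Proof of the results of Section~\ref{sec:baxter}}\label{app:baxter}

In both theorems $h^{-1}$ is bounded. By \eqref{eq:dict},
\begin{equation}\label{eq:diff}
c\,h^{-1}-\Phi_n=c(I-R_n)^{-1}(\eps_n-R_n)h^{-1}.
\end{equation}
For $1\le k\le n$, the $k$-th Fourier coefficient of this function is $\phi_{n,k}-\phi_k$. Since $R_n=O(1/n)$, the Cauchy--Schwarz inequality and Parseval's identity give
\begin{equation}\label{eq:l1}
\sum_{k=1}^n|(\phi_{n,k}-\phi_k)\mathbf e_l|\lesssim n^{1/2}\|\eps_nh^{-1}\mathbf e_l\|+n^{-1/2}.
\end{equation}
Lemma~\ref{lem:taper} and Proposition~\ref{prop:weight} give
\begin{equation}\label{eq:epsk}
\|\eps_n\|_\kappa\lesssim n^{-1/2},\qquad0\le\kappa<1/2.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:baxter}}
Put $t_n:=\max_j|n^{-D_j}|$, so that $t_n\gtrsim n^{-\beta}$. Under the hypothesis, $|s^{D_j}|\lesssim(1+s)^\beta$ for all $s>0$. Near $\theta_j$, Lemma~\ref{lem:factor} gives $|h(\theta_j+x)^{-1}|\lesssim|(n|x|)^{D_j}|\,t_n$. Hence $|h^{-1}|\lesssim t_n(1+n\rho)^\beta$ on the whole circle. The first inequality now follows from \eqref{eq:l1} and \eqref{eq:epsk}.

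For the second, fix $j$ and let $\vartheta\in C_c^\infty(1,\infty)$. By \eqref{eq:weak},
\begin{equation*}
\sum_{k>n}\vartheta(k/n)\phi_ke^{ik\theta_j}=-c\,n^{iS}\big(T_\vartheta+o(1)\big)n^{-D}.
\end{equation*}
Suppose that $T_\vartheta v=0$ for all such $\vartheta$. Then $H(\cdot+i)^{-1}v$ has spectrum in $[0,1]$, so $H^{-1}v$ extends to an entire function. It vanishes at $0$, hence is $O(|x|)$ there. On the other hand, $|H(x)^{-1}v|\ge|v|/|H(x)|\gtrsim|x|^\beta|v|$ near $0$. Thus $v=0$.

Finitely many matrices $T_\vartheta$ therefore have trivial common kernel. This gives $\sum_{k>n}|\phi_k|\gtrsim|n^{-D_j}|$ for large $n$. The tail sums are non-increasing, so the bound extends to all $n\ge1$. \qed

\subsection{Proof of Theorem~\ref{thm:dich}}
Here $H(x)=(-ix)^{-D}g(1)$ and $h^{-1}\mathbf e_l=(1-e^{i\theta})^{d_l}g(e^{i\theta})^{-1}\mathbf e_l$. If $d_l>0$, the $k$-th coefficient of this column is asymptotic to $k^{-1-d_l}$ times a nonzero vector. If $d_l=0$, it decays geometrically. Hence $\sum_{k>n}|\phi_k|\asymp n^{-d_*}$, where $d_*$ is the smallest positive order. For $d_l=0$ we put $\nu_l:=g(1)^{-1}\mathbf e_l$, so that $H\nu_l=\mathbf e_l$.

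\smallskip
\noindent\textit{Sufficiency of \eqref{eq:block}.} If $d_l>0$, then $|h^{-1}\mathbf e_l|\lesssim n^{-d_l}(1+n\rho)^{d_l}$. By \eqref{eq:epsk}, the sum \eqref{eq:l1} is $O(n^{-d_l})$.

Now let $d_l=0$. By \eqref{eq:block}, $g(1)=\Sigma^{1/2}V$ with $V$ unitary and $\Sigma^{1/2}$ block diagonal with respect to the zero and the positive orders. The model problem splits along these blocks after conjugation by $V$. On the block of zero orders the model factor is constant, so $\Psi$ and $E$ vanish there. Thus $E\nu_l=0$. Since $(J'\eps_n)\nu_l=\chi\,\eps_nh^{-1}\mathbf e_l$ and $|\chi|\gtrsim1$ on $[-\pi,\pi]$, Proposition~\ref{prop:compare} gives
\begin{equation*}
\|\eps_nh^{-1}\mathbf e_l\|\lesssim\big\|\big(J'\eps_n-E(n\,\cdot)\big)\nu_l\big\|\lesssim n^{-(1+\eta)/2}.
\end{equation*}
As $\gamma=1$, we may take $\eta=2d_*$. The sum \eqref{eq:l1} is then $O(n^{-d_*})$ for every $l$, which proves \eqref{eq:baxter}.

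\smallskip
\noindent\textit{Necessity of \eqref{eq:block}.} If \eqref{eq:block} fails, then $\Sigma^{-1}$ is not block diagonal either. Choose $l,l'$ with $d_l=0<d_{l'}$ and $(\Sigma^{-1})_{ll'}\ne0$. Then $\nu_l^*H^{-1}=\mathbf e_l^*\Sigma^{-1}(-ix)^D$ is not entire. Since $E=I-pH$ with $p$ entire, we have $\nu_l^*E\ne0$, and so $\Gamma\nu_l\ne0$.

We have $\wh\eps_n(0)=\langle\eps_n,I\rangle=R_n$. By \eqref{eq:orth} with $r=\eps_n$ and Lemma~\ref{lem:taper},
\begin{equation*}
|\wh\eps_n(k)-R_n|\le k\,\|\eps_n\|\,\|\rho\psi_n\|\lesssim k/n^2,\qquad0\le k\le2n/3.
\end{equation*}
The function $\eps_n$ has spectrum in $[0,\infty)$. The coefficients of $h^{-1}\mathbf e_l$ are $O(s^k)$ for some $s<1$, and their sum is $\nu_l$. Therefore \eqref{eq:diff} gives, for $1\le k\le2n/3$,
\begin{equation*}
(\phi_{n,k}-\phi_k)\mathbf e_l=cR_n\nu_l+O(k/n^2+s^k/n).
\end{equation*}
We sum over $k\le tn$ and use $nR_n\to\Gamma$ to obtain
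\begin{equation*}
\liminf_{n\to\infty}\sum_{k=1}^n|\phi_{n,k}-\phi_k|\ge t\,|c\,\Gamma\nu_l|-O(t^2).
\end{equation*}
The right-hand side is positive for small $t>0$, which completes the proof. \qed

\end{document}
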